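\documentclass[a4paper]{amsart}
\usepackage{amssymb,amscd,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Cosilt}{Cosilt}
\newcommand{\rmod}[1]{\mathrm{Mod}\text{-}#1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Cosilting modules over commutative rings are wild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Angeleri H\"ugel and Hrbek classified the cosilting modules of cofinite type over a commutative ring by Gabriel filters. We show that, without cofinite type, the classification problem contains the corresponding problem for all associative rings. For every ring $A$ there are a commutative ring $R$ and a bimodule ${}_AN_R$, free over $A$, such that every cosilting $A$-module is equivalent to $\Hom_R(N,C)$ for a cotilting $R$-module $C$, and the lattice of cosilting classes of $A$ is a complete quotient of a complete sublattice of that of $R$. One coherent domain, $k[x^{1/2^\infty},y^{1/2^\infty},z^{1/2^\infty}]$, serves for all finite dimensional $k$-algebras.
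\end{abstract}
\maketitle

\section{Introduction}
Cosilting modules \cite{BP} are the dual counterpart of the silting modules of \cite{AMV}. Up to equivalence, they correspond to the torsionfree classes closed under direct limits \cite{ZW,BZ}. Over a finite dimensional algebra they therefore encode the whole lattice of torsion pairs of finite dimensional modules \cite{CB}, a central object of $\tau$-tilting theory \cite{DIRRT}.

Over commutative rings, the known results suggest a much simpler picture. Angeleri H\"ugel and Hrbek \cite{AH} parametrised the cosilting classes of cofinite type by Gabriel filters of finite type, and showed that a noetherian ring has no others; see \cite{HSt,HN} for higher versions. Bazzoni \cite{B1} found cotilting modules which are not of cofinite type. Over valuation domains these are still determined by cyclic modules and classified by intervals of prime ideals \cite{B1,B2}, and Bazzoni and Hrbek \cite{BH} extended this to cosilting classes and t-structures. This leaves the problem of describing all cosilting modules over an arbitrary commutative ring.

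We prove that commutativity does not make this problem any easier. For every ring $A$ we construct a commutative ring $R$ and an exact faithful functor $\rmod A\to\rmod R$ along which every cosilting torsion pair extends to a cotilting torsion pair. The right adjoint recovers the cosilting modules of $A$, and the lattice of cosilting classes of $A$, with its infinite joins and meets, is a quotient of a sublattice of the lattice for $R$ (Theorem~\ref{main}). If $A$ is an algebra over a field, then $R$ can be chosen with a single prime ideal.

The phenomenon also occurs for familiar rings. Every finite dimensional $k$-algebra appears in this way over $k[x^{1/2^\infty},y^{1/2^\infty},z^{1/2^\infty}]$ and, if $k$ is perfect of positive characteristic, over the perfect closure of any affine $k$-variety of dimension at least three (Theorem~\ref{three} and Example~\ref{rings}). The cotilting classes involved cannot be distinguished by passing to noetherian rings or to valuation domains (Proposition~\ref{invisible}). Moreover, the cosilting theory of any finite dimensional algebra can be placed among classes which all contain the same cyclic modules (Theorem~\ref{cyclic}). So the invariants behind the existing classifications do not suffice in general.

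As in the definition of wild representation type, the comparison is made by a bimodule. It has to be small enough over $R$ to control direct limits, but it cannot be finitely presented, because finitely presented modules only produce classes of cofinite type. The condition we use is modelled on almost finite presentation \cite{GR} and on Krause's idempotent ideals of morphisms \cite{Kr}. The use of compatible roots to violate finiteness properties goes back to Keller \cite{Ke}.

Section 2 contains the transfer of cosilting modules along a bimodule. Arbitrary rings are treated in Section 3, and rings with three variables in Section 4. Section 5 is concerned with valuation rings and cyclic modules.

\section{Definability and admissible bimodules}
Rings are nonzero, associative and unital, and modules are right modules unless stated otherwise. We write $\Cogen C$ for the class of modules which embed in a product of copies of $C$, and we set $N^\circ=\{Z\in\rmod R\mid\Hom_R(N,Z)=0\}$ for an $R$-module $N$.

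\begin{reminder}
An $A$-module $C$ is \emph{cosilting} if it is the kernel of a map $\sigma$ between injective modules such that $\Cogen C$ equals
$$\mathcal C_\sigma=\{Y\in\rmod A\mid \Hom_A(Y,\sigma)\text{ is surjective}\}.$$
Then $\Cogen C$ is a \emph{cosilting class}, and two cosilting modules are \emph{equivalent} if they have the same class. We use two facts from \cite{BP,ZW,BZ}; see \cite[Theorem 3.6 and Corollary 3.9]{A}. The cosilting classes are precisely the classes closed under submodules, extensions, products and direct limits. A cosilting module is cotilting, of injective dimension at most one, precisely when its class contains $A$.

The cosilting classes thus form a complete lattice $\Cosilt A$ under inclusion, in which meets are intersections.
\end{reminder}

We call a complete lattice $L$ a \emph{complete subquotient} of a complete lattice $L'$ if there are a subset of $L'$ closed under all nonempty joins and meets, and a surjection from this subset to $L$ preserving them.

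Let $A$ and $R$ be rings. An $A$-$R$-bimodule $N$ gives adjoint functors
$$\Phi=-\otimes_AN:\rmod A\to\rmod R,\qquad \Psi=\Hom_R(N,-):\rmod R\to\rmod A.$$

\begin{definition}
A bimodule endomorphism of $N$ is \emph{compact} if, as a map of $R$-modules, it factors through a finitely presented $R$-module. We call $N$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $N$ is a nonzero free left $A$-module;
\item[(A2)] $\Psi\Phi Y\in\Cogen Y$ for every $A$-module $Y$;
\item[(A3)] $N$ is the sum of the images of the maps $fg$, where $f$ and $g$ run through the compact endomorphisms of $N$.
\end{enumerate}
\end{definition}

The functor $\Psi$ need not preserve direct limits, but (A3) provides a substitute.

\begin{lemma}\label{limits}
If $N$ satisfies {\rm(A3)} and $\V\in\Cosilt A$, then $\Psi^{-1}(\V)\in\Cosilt R$.
\end{lemma}
\begin{proof}
Since $\Psi$ is left exact and preserves products, $\Psi^{-1}(\V)$ is closed under submodules, extensions and products. Let $(Z_i)$ be a direct system in $\Psi^{-1}(\V)$, and consider the canonical map
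$$\iota:H=\varinjlim\Hom_R(N,Z_i)\longrightarrow H'=\Hom_R(N,\varinjlim Z_i).$$
We know that $H\in\V$ and must prove that $H'\in\V$. Precomposition with a bimodule endomorphism $f$ of $N$ is $A$-linear on $H$ and $H'$, and commutes with $\iota$. The analogue of $\iota$ for a finitely presented module is bijective. Hence, for compact $f$,
\begin{equation}\label{almost}
H'f\subseteq\operatorname{Im}\iota\qquad\text{and}\qquad(\operatorname{Ker}\iota)f=0.
\end{equation}
For compact $f$ and $g$ we can therefore define an $A$-linear map $\theta_{f,g}:H'\to H$ by $\theta_{f,g}(h')=hg$, where $h$ is any element with $\iota(h)=h'f$. We have $\iota\theta_{f,g}(h')=h'fg$. By (A3), the maps $\theta_{f,g}$ embed $H'$ in a product of copies of $H$. Thus $H'\in\V$.
\end{proof}

We say that $\F\in\Cosilt R$ \emph{lies over} $\V\in\Cosilt A$ if $\Phi(\V)\subseteq\F$ and $\Psi(\F)\subseteq\V$. By adjunction, the second inclusion means that $\Phi$ sends the torsion class corresponding to $\V$ into the torsion class corresponding to $\F$. So $\Phi$ respects both halves of the torsion pair.

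\begin{theorem}\label{transfer}
Let $N$ be an admissible $A$-$R$-bimodule.
\begin{enumerate}
\item For every $\V\in\Cosilt A$, the cosilting class $\Psi^{-1}(\V)$ lies over $\V$.
\item Let $C$ be a cosilting $R$-module whose class $\F$ lies over $\V$. Then $\V=\Phi^{-1}(\F)$, and $\Hom_R(N,C)$ is a cosilting $A$-module with class $\V$.
\item Let $\HH\in\Cosilt R$ contain $N^\circ$ and $\Phi(\rmod A)$; for instance, $\HH=\rmod R$. Then $\Cosilt A$ is a complete subquotient of the interval $[N^\circ,\HH]$ of $\Cosilt R$, via $\F\mapsto\Phi^{-1}(\F)$.
\end{enumerate}
If $\Hom_R(N,R)=0$, then the classes $\Psi^{-1}(\V)$ and all classes in $[N^\circ,\HH]$ are cotilting.
\end{theorem}
\begin{proof}
(1) follows from Lemma~\ref{limits} and (A2). In particular, $N^\circ=\Psi^{-1}(0)$ is a cosilting class.

(2) By (A1), the unit $Y\to\Psi\Phi Y$ is injective. So $\Phi Y\in\F$ implies $Y\in\V$, and $\V=\Phi^{-1}(\F)$. For $Y\in\V$ we get embeddings $Y\to\Psi\Phi Y\to(\Psi C)^I$ for some set $I$. As $\Psi C\in\V$, this shows $\V=\Cogen\Psi C$. Write $C=\operatorname{Ker}\sigma$ for a map $\sigma$ between injectives with $\F=\mathcal C_\sigma$. Since $\Phi$ is exact, $\Psi\sigma$ is a map between injective $A$-modules. Its kernel is $\Psi C$, and adjunction gives $\mathcal C_{\Psi\sigma}=\Phi^{-1}(\mathcal C_\sigma)=\V$.

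(3) First note that $\Phi^{-1}(\F)\in\Cosilt A$ for every $\F\in\Cosilt R$. Indeed, $\Phi$ is exact and preserves direct limits, and $\Phi(\prod Y_i)\to\prod\Phi Y_i$ is injective because ${}_AN$ is free.

Let $L$ be the set of classes in $[N^\circ,\HH]$ which lie over some member of $\Cosilt A$. By (1), $\HH\cap\Psi^{-1}(\V)$ belongs to $L$ and lies over $\V$. Thus $\Phi^{-1}:L\to\Cosilt A$ is surjective. Take a nonempty family of classes $\F_i\in L$ lying over $\V_i$. Clearly $\bigcap\F_i$ lies over $\bigcap\V_i$. Put $\F=\bigvee\F_i$ and $\V=\bigvee\V_i$. The cosilting class $\Phi^{-1}(\F)$ contains each $\V_i$, so it contains $\V$. By Lemma~\ref{limits}, $\Psi^{-1}(\V)$ is a cosilting class too; it contains each $\F_i$, so it contains $\F$. Hence $\F$ lies over $\V$, which proves (3).

Finally, if $R\in N^\circ$, then every class containing $N^\circ$ contains $R$.
\end{proof}

\section{From arbitrary rings to commutative rings}
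The idea of the following construction is to record the order of the factors of a product by their positions on a line. The order in which they are written then no longer matters.

\begin{construction}\label{intervals}
Let $k$ be a commutative ring, and let $\Lambda$ be a $k$-algebra which is free as a $k$-module. A \emph{configuration} is a finite, possibly empty, union $S$ of bounded real intervals $[a,b)$. Its connected components are again such intervals, and their endpoints are called the endpoints of $S$. Let $\widetilde R_S$ be the tensor product over $k$ of one copy of $\Lambda$ for each component, with $\widetilde R_\emptyset=k$. We view a pure tensor as a labelling of the components by elements of $\Lambda$.

Define a multiplication $\widetilde R_S\times\widetilde R_{S'}\to\widetilde R_{S\cup S'}$ as follows. It is zero if $S\cap S'\ne\emptyset$. Otherwise, each component of $S\cup S'$ is a concatenation of components of $S$ and $S'$, and we label it by the product of their labels, read from left to right along the line. This rule is multilinear and symmetric in the two factors. Both bracketings of a triple product vanish unless the three configurations are pairwise disjoint, and then both are given by the same left-to-right rule. So $\widetilde R=\bigoplus_S\widetilde R_S$ is a commutative $k$-algebra. Writing $[a,b;\lambda]$ for the interval $[a,b)$ labelled by $\lambda$, we have
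$$[a,b;\lambda]\,[b,c;\mu]=[b,c;\mu]\,[a,b;\lambda]=[a,c;\lambda\mu].$$

Let $R\subseteq\widetilde R$ be the subalgebra given by the configurations with rational endpoints. The kernel of the projection $R\to\widetilde R_\emptyset=k$ is spanned by elements of square zero, so it is a nil ideal.

For irrational $\gamma$, let $M_\gamma$ be the sum of those $\widetilde R_S$ for which $\gamma$ is a left endpoint of $S$ and all other endpoints are rational. We call the component starting at $\gamma$ \emph{marked}. Multiplication by $R$ can never attach an interval to the left of the marked component. Therefore $M_\gamma$ is an $R$-submodule of $\widetilde R$, and left multiplication on the marked label makes it a $\Lambda$-$R$-bimodule. It is free as a left $\Lambda$-module. For rational $b>\gamma$ put $e_b=[\gamma,b;1]$. Then
\begin{equation}\label{generators}
\lambda e_c=[\gamma,c;\lambda]=[b,c;\lambda]\,e_b\qquad(\gamma<b<c),
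\end{equation}
so the elements $e_b$ generate $M_\gamma$ over $R$.
\end{construction}

For $\Lambda=k$ a field, $R$ is a variant of the nil-Cantor rings of Barthel and Heard \cite{BaH}, which generalise an example of Hebestreit and Scholze \cite{HS}. Multiplying labels along a line is familiar from factorization algebras \cite{CG}.

\begin{lemma}\label{homs}
Let $X$ be a $\Lambda$-module and let $\gamma,\delta$ be irrational. The $\Lambda$-module $\Hom_R(M_\gamma,X\otimes_\Lambda M_\delta)$ embeds in a product of copies of $X$ and of modules $G\otimes_k\Lambda$ with $G\in\rmod k$. The $\Lambda$-module $\Hom_R(M_\gamma,R)$ embeds in a product of modules of the second kind.
\end{lemma}
\begin{proof}
Let $Z$ be $X\otimes_\Lambda M_\delta$ or $R$. Then $Z=\bigoplus_SZ_S$ is graded by configurations; in the first case the marked label now lies in $X$. For rational $b>\gamma$, let $Z(b)$ be the sum of those $Z_S$ for which $b$ is a right endpoint of $S$, and let $\pi_b:Z\to Z(b)$ be the projection. Let $\Lambda$ act on $Z(b)$ by right multiplication on the label of the component ending at $b$. If this component is marked, then $Z_S$ is a direct sum of copies of $X$, because $\Lambda$ is $k$-free. Otherwise $Z_S$ has the form $G\otimes_k\Lambda$. So it suffices to show that
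$$\Hom_R(M_\gamma,Z)\longrightarrow\prod_bZ(b),\qquad h\mapsto(\pi_bh(e_b))_b,$$
is $\Lambda$-linear and injective.

For rational $\gamma<b<c$ and $z\in Z$, the multiplication rule gives $\pi_c([b,c;\lambda]z)=\pi_c([b,c;1]z)\lambda$. Taking $z=h(e_b)$ and using \eqref{generators}, we get $\pi_ch(\lambda e_c)=(\pi_ch(e_c))\lambda$. This is linearity.

If $h\ne0$, then $h(e_c)\ne0$ for some $c$. Choose rational $a,b$ with $\gamma<a<b<c$. Since $h(e_c)=[b,c;1]h(e_b)$, the element $h(e_b)$ has a nonzero term in some $Z_S$ with $S\cap[b,c)=\emptyset$. Since $h(e_b)=[a,b;1]h(e_a)$, this $S$ contains $[a,b)$. Hence $b$ is a right endpoint of $S$, and $\pi_bh(e_b)\ne0$.
\end{proof}

We now choose $\Lambda$ so that the modules $G\otimes_k\Lambda$ do not contribute.

\begin{lemma}\label{labels}
Let $A$ be a $k$-algebra, where $k$ is $\Z$ or a field. There are a $k$-algebra $\Lambda$, free as a $k$-module, and an $A$-$\Lambda$-bimodule $P$ such that
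\begin{enumerate}
\item $P$ is nonzero and free over $A$, and finitely presented over $\Lambda$;
\item $\Hom_\Lambda(P,Y\otimes_AP)\cong Y$ for every $A$-module $Y$;
\item $\Hom_\Lambda(P,G\otimes_k\Lambda)=0$ for every $k$-module $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find a $k$-free algebra $\Lambda_0$ and a bimodule $P$ satisfying (1) and (2). If $k$ is a field, take $\Lambda_0=P=A$.

If $k=\Z$, let $\Lambda_0$ be the integral monoid ring of the multiplicative monoid of $\mathrm{Mat}_2(A)$, and let $P=A^2$ be the bimodule of row vectors. Then (2) holds by Morita equivalence. The free abelian group $\Z[P]$ on the set $P$ is a $\Lambda_0$-module, isomorphic to the cyclic projective module $[e_{11}]\Lambda_0$. The kernel of $\Z[P]\to P$ is spanned by the elements $[v+w]-[v]-[w]$. As a $\Lambda_0$-module it is thus generated by $[(1,1)]-[(1,0)]-[(0,1)]$. This proves (1).

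Now let $\Lambda=\Lambda_0[s]$ be the polynomial ring, with $s$ acting on $P$ as zero. Properties (1) and (2) persist, and (3) holds because $s$ acts injectively on $G\otimes_k\Lambda$.
\end{proof}

\begin{proposition}\label{admissible1}
Take $\Lambda$ and $P$ as in Lemma~\ref{labels}, and apply Construction~\ref{intervals} to $\Lambda$. Put $\Gamma=\mathbb Q+\sqrt2$ and $N_\gamma=P\otimes_\Lambda M_\gamma$. Then $N=\bigoplus_{\gamma\in\Gamma}N_\gamma$ is an admissible $A$-$R$-bimodule, and $\Hom_R(N,R)=0$.
\end{proposition}
\begin{proof}
As a left $A$-module, $N$ is a nonzero direct sum of copies of $P$, so (A1) holds. For an $A$-module $Y$ and $X=Y\otimes_AP$, we have
$$\Hom_R(N,Y\otimes_AN)\subseteq\prod_{\gamma,\delta\in\Gamma}\Hom_\Lambda\bigl(P,\Hom_R(M_\gamma,X\otimes_\Lambda M_\delta)\bigr).$$
By Lemmas~\ref{homs} and~\ref{labels}, the right hand side lies in $\Cogen Y$. This is (A2). The same lemmas give $\Hom_R(N,R)=0$.

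For $\gamma<\delta$ in $\Gamma$, multiplication by $[\gamma,\delta;1]$ in $\widetilde R$ is a bimodule map $M_\delta\to M_\gamma$. It induces $j_{\gamma\delta}:N_\delta\to N_\gamma$, which we extend by zero to an endomorphism of $N$. We have $j_{\gamma\eta}=j_{\gamma\delta}j_{\delta\eta}$ for $\gamma<\delta<\eta$. Moreover, $N_\gamma$ is the sum of the images of the $j_{\gamma\eta}$, since $[\gamma,c;\lambda]=[\gamma,\eta;1][\eta,c;\lambda]$ for $\gamma<\eta<c$. For (A3) it remains to show that each $j_{\gamma\delta}$ is compact.

Write $P$ as the cokernel of left multiplication $\Lambda^m\to\Lambda^n$ by a matrix $\sigma$. Choose rational $p,q$ with $\gamma<p<q<\delta$, and let $[p,q;\sigma]$ be the matrix over $R$ with entries $[p,q;\sigma_{ij}]$. Consider the diagram of $R$-modules
$$\begin{CD}
M_\delta^m @>{\sigma}>> M_\delta^n\\
@V{[q,\delta;1]}VV @VV{[p,\delta;1]}V\\
R^m @>{[p,q;\sigma]}>> R^n\\
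@V{[\gamma,q;1]}VV @VV{[\gamma,p;1]}V\\
M_\gamma^m @>{\sigma}>> M_\gamma^n.
\end{CD}$$
It commutes: both paths in the upper square are multiplication by $[p,\delta;\sigma]$, and both paths in the lower square are multiplication by $[\gamma,q;\sigma]$. Each column composes to multiplication by $[\gamma,\delta;1]$. Passing to the cokernels of the rows, we see that $j_{\gamma\delta}$ factors through the finitely presented module $\operatorname{Coker}[p,q;\sigma]$.
\end{proof}

\begin{theorem}\label{main}
For every ring $A$ there are a commutative ring $R$ and an $A$-$R$-bimodule $N$, free over $A$, with the following properties.
\begin{enumerate}
\item Every cosilting $A$-module is equivalent to a cosilting module $\Hom_R(N,C)$, where $C$ is a cotilting $R$-module.
\item There is a set of cotilting classes in $\rmod R$, closed under nonempty joins and meets in $\Cosilt R$, on which
$$\F\mapsto\{Y\in\rmod A\mid Y\otimes_AN\in\F\}$$
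is a surjection to $\Cosilt A$ preserving nonempty joins and meets.
\end{enumerate}
One can choose $R$ of cardinality $\max(|A|,\aleph_0)$ and equal to $\Z$ modulo its nilradical. If $A$ is an algebra over a field $k$, one can replace $\Z$ by $k$.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{admissible1} with Theorem~\ref{transfer}. The assertions about $R$ can be read off from Construction~\ref{intervals} and the proof of Lemma~\ref{labels}.
\end{proof}

In the case of a field, every finitely generated proper ideal of $R$ is nilpotent. By \cite[Theorem 4.7]{AH}, the ring $R$ then has only the two trivial silting classes.

\section{Cosilting modules in three variables}
Fix a commutative ring $k$ and an integer $\ell\ge2$, and put
$$D=\Z[1/\ell],\qquad B=k[x_1^{1/\ell^\infty},x_2^{1/\ell^\infty},x_3^{1/\ell^\infty}]/(x_1,x_2,x_3).$$
For $u,v\in D^3$ we write $u\le v$ if $u_i\le v_i$ for all $i$, and $u\ll v$ if $u_i<v_i$ for all $i$. The \emph{level} of $u$ is $|u|=u_1+u_2+u_3$. Monomials are denoted by $x^a$ with $0\le a\in D^3$.

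The letter $\eps$ always denotes a number $\ell^{-m}$ with $m\geq 1$. We set $w_\eps=x^{(\eps,\eps,\eps)}$, and let $B_\eps\subseteq B$ be the $k$-subalgebra generated by the three elements $x_i^\eps$. Then $B$ is free over $B_\eps$ on the monomials $x^b$ with $0\le b_i<\eps$.

We shall build a graded $B$-module supported on a thin slab with holes. The algebra $A$ will be recovered from the monodromy around the holes.

\begin{construction}\label{slab}
Let $A$ be a $k$-algebra which is finitely presented as a $k$-module, and let $P=A^2$ be the $A$-$\mathrm{Mat}_2(A)$-bimodule of row vectors. Choose invertible matrices $g_0=1,g_1,\dots,g_r$, with $r\ge1$, which generate $\mathrm{Mat}_2(A)$ as a $k$-algebra. For example, one can use $1+e_{21}$ and the matrices $1+\alpha e_{12}$, where $\alpha$ runs through a finite spanning set of $A$. Put
$$c_j=(j+1,-j,r)\quad(0\le j\le r),\qquad c_*=(r+1,0,0).$$
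For $j\in\{0,\dots,r,*\}$ let
$$\Omega_j=\{u\in D^3\mid 0<|u|<1,\ u\ll c_j\},$$
and let $\Omega$ be the union of these sets. It is bounded. If $u\le v\in\Omega_j$ and $|u|>0$, then $u\in\Omega_j$. Furthermore,
\begin{equation}\label{overlap}
u\in\Omega_i\cap\Omega_j\ \text{ with }0\le i<j\le r\quad\Longrightarrow\quad u_3>0,
\end{equation}
because $u_1+u_2<i+1-j\le0$.

Let $u\le v$ in $\Omega$. If $u_3<0\le v_3$, then $v$, and hence $u$, lies in some $\Omega_j$ with $j\ne*$. By \eqref{overlap}, $j$ is determined by $u$, and we set $g(u,v)=g_j$. In all other cases we set $g(u,v)=1$. Then $g(u,v)g(v,w)=g(u,w)$ for $u\le v\le w$ in $\Omega$. Indeed, if $u_3<0\le w_3$, all three points lie in the same $\Omega_j$ and exactly one of the two steps contributes $g_j$; otherwise all three matrices are $1$.

We can thus define a $D^3$-graded $A$-$B$-bimodule $N=\bigoplus_{u\in\Omega}Pe_u$ by
$$(pe_u)x^a=\begin{cases}p\,g(u,u+a)\,e_{u+a}&\text{if }u+a\in\Omega,\\0&\text{otherwise.}\end{cases}$$
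Note that $x_1,x_2,x_3$ act as zero, as they raise the level by one. The same formula describes $Y\otimes_AN=\bigoplus_{u\in\Omega}Y^2e_u$ for any $A$-module $Y$. In both modules, $x^{v-u}$ maps the component of degree $u$ bijectively to that of degree $v$ whenever $u\le v$ in $\Omega$.
\end{construction}

\begin{lemma}\label{rigid}
Every $B$-linear map $f:N\to Y\otimes_AN$ has the form
$$f(n)=\sum_{a\ge0,\ |a|<1}y_a\otimes nx^a$$
for unique elements $y_a\in Y$. For each $n$, only finitely many terms are nonzero.
\end{lemma}
\begin{proof}
{\bf Step I:} Connectedness.

Call a subset of $D^3$ \emph{connected} if any two of its points are joined, within the subset, by a finite sequence in which consecutive points are comparable. If $O\subseteq\mathbb R^3$ is open and convex, then $O\cap D^3$ is connected. Indeed, a segment in $O$ is covered by a chain of overlapping open boxes in $O$, the set $D^3$ is dense, and a box is closed under coordinatewise minima.

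For $0\le t<1$, the sets $\Omega_j^t=\{u\in\Omega_j\mid |u|>t\}$ are therefore connected. The intersections
\begin{equation}\label{meet}
\Omega_*^t\cap\Omega_j^t\quad(0\le j\le r)\qquad\text{and}\qquad\Omega_0^t\cap\dots\cap\Omega_r^t
\end{equation}
are given by $t<|u|<1$ together with $u\ll(j+1,-j,0)$ and $u\ll(1,-r,r)$, respectively. These corners have level one, so the intersections are nonempty. Hence the union $\Omega^t$ of all the $\Omega_j^t$ is connected.

{\bf Step II:} If $f\ne0$ is homogeneous of degree $a\in D^3$, then $a\ge0$, the level $t=|a|$ is less than one, and the set $\Sigma=\{u\in\Omega\mid f(Pe_u)\ne0\}$ equals $\Omega^t-a$.

Clearly $\Sigma$ is contained in $\Theta=\{u\in D^3\mid |u|>0,\ u+a\in\Omega\}$. Let $u\le v$.
\begin{enumerate}
\item[(a)] If $v\in\Sigma$ and $|u|>0$, then $u\in\Sigma$, because $u\in\Omega$ and $Pe_v=(Pe_u)x^{v-u}$.
\item[(b)] If $u\in\Sigma$ and $v\in\Theta$, then $v\in\Sigma$, because $x^{v-u}$ is injective on $Y^2e_{u+a}$.
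\end{enumerate}
By (a), $\Sigma$ has points of arbitrarily small level. Since $0<|u|+t<1$ on $\Sigma$, we get $0\le t<1$. So $\Theta=\Omega^t-a$ is connected, and (a) and (b) yield $\Sigma=\Theta$. In particular, $\Omega^t-a\subseteq\Omega$. The $i$-th coordinate has the same supremum $\max_j(c_j)_i$ on $\Omega^t$ as on $\Omega$. This forces $a_i\ge0$.

{\bf Step III:} In the situation of Step II, there is $y\in Y$ with $f(n)=y\otimes nx^a$ for all $n$.

For $u\in\Sigma$ there is a unique $k$-linear map $\varphi_u:P\to Y^2$ with $f(pe_u)=(\varphi_u(p)e_u)x^a$. As $f$ is $B$-linear,
$$\varphi_v(p\,g(u,v))=\varphi_u(p)\,g(u,v)\qquad(u\le v\text{ in }\Sigma).$$
The set $\Sigma$ is the union of the connected sets $\Sigma_j=\Omega_j^t-a$, and $\Sigma_j\subseteq\Omega_j$ since $a\ge0$. For $u\in\Omega_j$, put $\tau_j(u)=g_j$ if $j\ne*$ and $u_3<0$, and $\tau_j(u)=1$ otherwise. Then $g(u,v)\tau_j(v)=\tau_j(u)$ for $u\le v$ in $\Omega_j$. Consequently the map
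$$\psi_j(p)=\varphi_u\bigl(p\,\tau_j(u)^{-1}\bigr)\,\tau_j(u)$$
does not depend on $u\in\Sigma_j$.

We now use the translates of the nonempty sets \eqref{meet}. A point $u$ of $\Sigma_0\cap\dots\cap\Sigma_r$ has $u_3>0$ by \eqref{overlap}, so $\psi_0,\dots,\psi_r$ are all equal to one map $\psi$. A point of $\Sigma_*\cap\Sigma_j$ has $u_3<0$, so $\psi(pg_j)=\psi_*(p)g_j$. The case $j=0$ gives $\psi_*=\psi$. Thus $\psi$ commutes with every $g_j$, and is therefore $\mathrm{Mat}_2(A)$-linear. It follows that $\psi(p)=y\otimes p$ for some $y\in Y$, and that $\varphi_u=\psi$ for all $u\in\Sigma$. This proves the formula in the degrees $u\in\Sigma$. For $u\in\Omega\setminus\Sigma$ we have $u+a\notin\Omega$, and both sides vanish.

{\bf Step IV:} Conclusion.

An arbitrary $f$ is the pointwise finite sum of its homogeneous components, which are $B$-linear. This proves existence. If $a\ge0$ and $|a|<1$, any $u\in\Omega^{|a|}-a$ satisfies $u,u+a\in\Omega$. Evaluating on $Pe_u$ shows that $y_a$ is unique.
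\end{proof}

\begin{proposition}\label{admissible2}
Multiplication by $w_\eps$ is a compact endomorphism of $N$, and $N=\sum_\eps Nw_\eps^2$. The $A$-$B$-bimodule $N$ is admissible.
\end{proposition}
\begin{proof}
Let $N_\eps$ be the sum of the $Pe_u$ with $u$ in the finite set $\Omega\cap\eps\Z^3$. It is a $B_\eps$-module which is finitely presented over $k$, hence over the module-finite $k$-algebra $B_\eps$. So $K=N_\eps\otimes_{B_\eps}B$ is a finitely presented $B$-module.

For $n\in Pe_u$, let $b\in[0,\eps)^3$ be the remainder of $u$ modulo $\eps\Z^3$, and put
$$\alpha(n)=nx^{(\eps,\eps,\eps)-b}\otimes x^b\in K.$$
Given $a\ge0$, write $b+a=d+b'$ with $0\le d\in\eps\Z^3$ and $b'\in[0,\eps)^3$. Then
$$\alpha(nx^a)=nx^{(\eps,\eps,\eps)-b}x^d\otimes x^{b'}=\alpha(n)x^a.$$
So $\alpha:N\to K$ is $B$-linear. Its composite with the multiplication map $K\to N$ is multiplication by $w_\eps$, which is therefore compact.

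For $u\in\Omega$ and $6\eps<|u|$ we have $Pe_u\subseteq Nw_\eps^2$. This proves the second assertion, and hence (A3). Condition (A1) is clear. By Lemma~\ref{rigid}, the map $f\mapsto(y_a)_a$ is an $A$-linear embedding of $\Hom_B(N,Y\otimes_AN)$ in a product of copies of $Y$, which gives (A2).
\end{proof}

\begin{theorem}\label{three}
Let $R$ be a commutative ring with a finitely generated proper ideal $J$ such that $R/J$ is a $B$-algebra, free as a $B$-module. For every $k$-algebra $A$ which is finitely presented as a $k$-module, the $A$-$R$-bimodule $N'=N\otimes_BR/J$ is admissible.

Thus $\Cosilt A$ is a complete subquotient of $\Cosilt R$, and every cosilting $A$-module is equivalent to $\Hom_R(N',C)$ for a cosilting $R$-module $C$. If $J$ contains a non-zero-divisor, then cotilting classes and cotilting $R$-modules suffice.
\end{theorem}
\begin{proof}
As an $A$-$B$-bimodule, $N'\cong N^{(I)}$ for a nonempty set $I$. This gives (A1), and also (A2), since
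$$\Hom_R(N',Y\otimes_AN')\cong\Hom_B(N,(Y\otimes_AN)^{(I)})\subseteq\Hom_B(N,Y\otimes_AN)^I.$$
As $J$ is finitely generated, $-\otimes_BR/J$ takes finitely presented $B$-modules to finitely presented $R$-modules. So (A3) passes from $N$ to $N'$. If $J$ contains a non-zero-divisor, then $\Hom_R(N',R)=0$. Now apply Theorem~\ref{transfer}.
\end{proof}

\begin{example}\label{rings}
The theorem applies to the following rings.

(1) $R=k[x_1^{1/\ell^\infty},x_2^{1/\ell^\infty},x_3^{1/\ell^\infty}]$, with $J=(x_1,x_2,x_3)$. For a field $k$, this is a coherent domain of weak global dimension three.

(2) The perfect closure $R=\bigcup_mS^{1/p^m}$ of a domain $S$ of dimension $d\ge3$ which is finitely generated over a perfect field $k$ of characteristic $p$. Take $\ell=p$ and $J=\mathfrak nR$, where $\mathfrak n$ is a smooth closed point of $S$ with residue field $\kappa$. The completion of $S$ at $\mathfrak n$ is $\kappa[[x_1,\dots,x_d]]$. Hence $R/J\cong\kappa[x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}]/(x_1,\dots,x_d)$, which is free over $B$.

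(3) The ring $\Z_p[p^{1/p^\infty},y^{1/p^\infty},z^{1/p^\infty}]$ and its $p$-adic completion, which is perfectoid. Here $k=\mathbb F_p$, $\ell=p$ and $J=(p,y,z)$.
\end{example}

\section{Valuation rings and cyclic modules}
One might try to describe a cosilting class by its restrictions to those $R$-algebras for which a classification is available. On the interval $[(N')^\circ,\rmod R]$, in which we have found $\Cosilt A$, these restrictions carry no information.

\begin{proposition}\label{invisible}
In the situation of Theorem~\ref{three}, let $W$ be a commutative $R$-algebra which is noetherian or of weak global dimension at most one. Then every $W$-module belongs to $(N')^\circ$.
\end{proposition}
\begin{proof}
By adjunction, it is enough to show $N\otimes_BW/JW=0$. After localising, we have to prove $N\otimes_BV=0$ for a commutative $B$-algebra $V$ which is noetherian or has totally ordered ideals.

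The elements $w_\eps$ generate an idempotent nil ideal of $V$. If $V$ is noetherian, this ideal is zero, and the claim follows from $N=\sum_\eps Nw_\eps$.

In the second case, let $n\in Pe_u$ and choose $\eps<|u|$. One of $x_1^\eps,x_2^\eps$ divides the other in $V$. Say $x_2^\eps=x_1^\eps v$; the other case is handled in the same way. Write $n=n'x_2^\eps$ with $n'$ homogeneous. Then $n\otimes1=n'x_1^\eps\otimes v$, and $n'x_1^\eps$ has degree $u+(\eps,-\eps,0)$, of the same level as $u$. We can repeat this step until the degree leaves the bounded set $\Omega$. Hence $n\otimes1=0$.
\end{proof}

A hereditary torsionfree class is determined by its cyclic modules; this underlies the classification by Gabriel filters in \cite{AH}. The same holds for cotilting classes over valuation domains \cite{B1}. Over $B$, no bound on the number of generators is sufficient.

\begin{theorem}\label{cyclic}
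Let $k$ be a field, $A$ a finite dimensional $k$-algebra, and $d\ge1$. Then $\Cosilt A$ is a complete subquotient of an interval of $\Cosilt B$ whose members all contain the same $d$-generated modules.
\end{theorem}
\begin{proof}
By repeating matrices in Construction~\ref{slab}, we may assume $r-3>\sqrt{2d}$. Let $\mathcal Q$ consist of the images of all maps from $N$ to finitely presented $d$-generated $B$-modules, and put $\HH=\bigcap_{Q\in\mathcal Q}Q^\circ$. Then $N^\circ\subseteq\HH$. By Theorem~\ref{transfer}(3), the following three steps prove the statement.

{\bf Step I:} $\HH$ is a cosilting class.

The ring $B$ is coherent, being the union of the artinian rings $B_\eps$, over each of which it is free. Let $Q\in\mathcal Q$. By Proposition~\ref{admissible2}, $Qw_\eps$ lies in a finitely generated submodule of $Q$, and this submodule is finitely presented by coherence. Also $Q=\sum_\eps Qw_\eps^2$. So the $k$-$B$-bimodule $Q$ satisfies (A3), and $Q^\circ$ is a cosilting class by Lemma~\ref{limits}.

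{\bf Step II:} Every $d$-generated module $Z\in\HH$ lies in $N^\circ$.

Write $Z$ as a direct limit of finitely presented $d$-generated modules $Z_i$. If $f:N\to Z$ is nonzero, then $fw_\eps\ne0$ for some $\eps$. By \eqref{almost}, $fw_\eps$ lifts to some $Z_i$. The image of the lift belongs to $\mathcal Q$ and maps nontrivially to $Z$, a contradiction.

{\bf Step III:} $Y\otimes_AN\in\HH$ for every $A$-module $Y$.

Otherwise there is a nonzero map $f:N\to Y\otimes_AN$ whose image is a quotient of a submodule $K$ of $B^d$. Let $y_a$ be its coefficients from Lemma~\ref{rigid}. Put $p=(1,0)\in P$ and
$$\Delta=\{u\in D^3\mid 0<|u|<1,\ u\ll(r,-1,-1)\}\subseteq\Omega_*.$$
For $u\in\Delta$ and $a\geq0$ with $|a|<1$, we have $u+a\ll c_*$. Therefore
$$f(pe_u)=\sum_{|u|+|a|<1}(y_a,0)\,e_{u+a}.$$
These sums are finite, and $|u|$ can be arbitrarily small. So below any level less than one there are only finitely many $a$ with $y_a\ne0$. Order $D^3$ first by level and then lexicographically. There is then a least $a$ with $y_a\ne0$; call it $a_0$, and put $t=|a_0|$.

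Fix a negative power $\delta$ of $\ell$ with $4\delta<1-t$. Choose preimages in $K$ of the finitely many elements $f(pe_v)$ with $v\in\Delta\cap\delta\Z^3$. For all small $\eps\le\delta$, these preimages lie in $B_\eps^d$ and $t\in\eps\Z$. The $B_\eps$-module $E$ generated by those $f(pe_v)$ is then a subquotient of $B_\eps^d$. Let a polynomial ring $k[T]$ act through $T\mapsto x_3^\eps$. Over this principal ideal domain, $B_\eps^d$ is generated by $d\eps^{-2}$ elements, and hence so is each of its subquotients. Thus
\begin{equation}\label{bound}
\dim_k\{z\in E\mid zx_3^\eps=0\}\le d\eps^{-2}.
\end{equation}

Now consider the points $u\in\Delta\cap\eps\Z^3$ of level $1-t-\eps$. Rounding $u$ down to $\delta\Z^3$ gives a point of positive level, hence of $\Delta$. So $f(pe_u)\in E$. All terms of $f(pe_u)$ have level at least $1-\eps$, so it is killed by $x_3^\eps$. Its least term has degree $u+a_0$, so these elements are linearly independent. The points $u$ correspond to the triples of positive integers with sum $m=(r-3+t+\eps)/\eps$, and there are $\binom{m-1}{2}$ of them. As $\eps\to0$,
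$$\eps^2\binom{m-1}{2}\longrightarrow\frac{(r-3+t)^2}{2}>d,$$
contradicting \eqref{bound}.
\end{proof}

We end with the smallest case in which the difference from the cofinite type theory is visible in the lattice.

\begin{example}
Let $A$ be the algebra of upper triangular $2\times2$ matrices over a field $k$. Its five cosilting classes form a pentagon, which is not modular. Modularity passes to sublattices and homomorphic images. By Theorem~\ref{three}, the cotilting classes over $R=k[x^{1/2^\infty},y^{1/2^\infty},z^{1/2^\infty}]$ therefore form a non-modular lattice. In contrast, over every commutative ring the Gabriel filters of finite type form a distributive lattice, and so do the smashing subcategories of the derived category \cite{BKS}. In particular, $\Cosilt R$ is not isomorphic to the lattice of open, closed or specialisation closed subsets of any topological space.
\end{example}

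Two questions are not settled here: whether ``subquotient'' can be improved to ``sublattice'' in Theorems~\ref{main} and~\ref{three}, and what happens in two variables. In one variable over a field, $k[x^{1/\ell^\infty}]$ is a Pr\"ufer domain and falls under \cite{B1,B2}.

\end{document}
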